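\documentclass{elsart}
\usepackage{amssymb,amsfonts}

\newcommand{\diag}{\mathop{\rm Diag}\nolimits}
\newcommand{\id}{\mathbb{I}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{frontmatter}
\title{An elementary proof of Audenaert's norm inequality for commuting pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Audenaert proved that
\[
|||\sum_{k=1}^K A_kB_k||| \le |||(\sum_{k=1}^K A_k)\,(\sum_{k=1}^K B_k)|||
\]
in every unitarily invariant norm, whenever each $(A_k,B_k)$ is a commuting pair of
positive semidefinite matrices. We derive this from one change of basis and one average
over signs, without majorisation, block matrices or matrix means.
The proof only needs $\sum_k A_kB_k$ to be normal.
\end{abstract}
\end{frontmatter}

All matrices below are complex and of size $d\times d$, and $|||\cdot|||$ is an arbitrary
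unitarily invariant norm. We write $\id$ for the identity and $\diag(X)$ for the diagonal
part of $X$. For Hermitian matrices, $G\le H$ means that $H-G$ is positive semidefinite.

We need four standard facts (see \cite{bhatia} for background), and include their proofs.
The first two are
\be
|||EX|||\le|||X||| \quad\mbox{if } -\id\le E\le\id, \label{eq:contr}
\ee
\be
|||\diag(X)|||\le|||X|||. \label{eq:diag}
\ee
Both follow from the triangle inequality: $E$ is the mean of the two unitaries
$E\pm i(\id-E^2)^{1/2}$, and $\diag(X)$ is the mean of $DXD$ over all diagonal
matrices $D$ with diagonal entries $\pm1$.

The third is
\be
|||G|||\le|||H||| \quad\mbox{if } -H\le G\le H. \label{eq:order}
\ee
Indeed, in an orthonormal eigenbasis of $G$ we have $|G_{ii}|\le H_{ii}$. Hence
$G=E\diag(H)$ for a diagonal $E$ with $-\id\le E\le\id$, and (\ref{eq:contr}) and
(\ref{eq:diag}) apply.

The fourth (cf.\ \cite{bhatia}, Proposition IX.1.1) is
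\be
|||N|||\le|||X||| \quad\mbox{if $N$ is normal and $X$ is similar to $N$.} \label{eq:sim}
\ee
Indeed, in an orthonormal basis in which $X$ is triangular, the diagonal of $X$ lists the
eigenvalues of $N$. Hence $|||N|||=|||\diag(X)|||$, and (\ref{eq:diag}) applies.

\bigskip

We first treat the case in which the left factors add up to at most the identity.
Here no commutativity is needed.
\begin{lemma}\label{lem:signs}
If $E_1,\ldots,E_K$ and $H_1,\ldots,H_K$ are positive semidefinite and
$\sum_k E_k\le\id$, then
\[
|||\sum_{k=1}^K E_kH_k|||\le|||\sum_{k=1}^K H_k|||.
\]
\end{lemma}
\textit{Proof.}
Let $H=\sum_k H_k$. For $s\in\{-1,1\}^K$, put $E(s)=\sum_k s_kE_k$ and
$H(s)=\sum_k s_kH_k$. The mean of $s_js_k$ over all $s$ is $1$ for $j=k$ and $0$
otherwise, so
\[
\sum_{k=1}^K E_kH_k=2^{-K}\sum_s E(s)H(s).
\]
Since $-\id\le E(s)\le\id$ and $-H\le H(s)\le H$, (\ref{eq:contr}) and (\ref{eq:order})
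give $|||E(s)H(s)|||\le|||H(s)|||\le|||H|||$ for every $s$. The triangle inequality
finishes the proof.
\qed

\bigskip

A similarity reduces Audenaert's theorem to this case.
\begin{theorem}[Audenaert \cite{audenaert}]\label{th:main}
Suppose that $A_1,\ldots,A_K$ and $B_1,\ldots,B_K$ are positive semidefinite, with
$A_kB_k=B_kA_k$ for every $k$. Then every unitarily invariant norm satisfies
\be
|||\sum_{k=1}^K A_kB_k|||\le|||(\sum_{k=1}^K A_k)\,(\sum_{k=1}^K B_k)|||. \label{eq:main}
\ee
\end{theorem}
\textit{Proof.}
Let $A=\sum_k A_k$, $B=\sum_k B_k$ and $C=\sum_k A_kB_k$. By commutativity, $C$ is
Hermitian. For $\delta>0$, put
\[
R=(A+\delta\id)^{1/2},\qquad E_k=R^{-1}A_kR^{-1},\qquad H_k=RB_kR.
\]
The $E_k$ and $H_k$ are positive semidefinite, with $\sum_k E_k\le\id$,
$\sum_k H_k=RBR$ and $\sum_k E_kH_k=R^{-1}CR$. Therefore
\be
|||C|||\le|||R^{-1}CR|||\le|||RBR|||\le|||R^2B|||. \label{eq:chain}
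\ee
The middle step is Lemma \ref{lem:signs}. The outer steps are (\ref{eq:sim}), applied to
the Hermitian matrices $C$ and $RBR$; note that $R^2B=R(RBR)R^{-1}$.
As $\delta\to0$, $R^2B$ tends to $AB$, which proves (\ref{eq:main}).
\qed

\bigskip

The pairs $(X^p,X^q)$ and $(Y^p,Y^q)$, with $X,Y\ge0$ and $p,q>0$, give
\[
|||X^{p+q}+Y^{p+q}|||\le|||(X^p+Y^p)(X^q+Y^q)|||,
\]
the question of Bourin \cite{bourin} that was answered in \cite{audenaert}.
Commutativity entered our proof only to make (\ref{eq:sim}) applicable to $C$. Thus
(\ref{eq:chain}) shows that
\[
|||C|||\le|||A^{1/2}BA^{1/2}|||\le|||AB|||
\]
for all positive semidefinite $A_k$ and $B_k$ for which $C$ is normal.

For commuting pairs, this sharper bound is due to Hayajneh, Hayajneh and Kittaneh
\cite{hhk}. They, like Audenaert \cite{audenaert} and Lin \cite{lin}, establish two
separate inequalities, on either side of the square of $T=\sum_k A_k^{1/2}B_k^{1/2}$.
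In the form of \cite{hhk}, these read
\be
|||C|||\le|||T^2|||\le|||A^{1/2}BA^{1/2}|||. \label{eq:refined}
\ee
Audenaert's argument rests on Weyl's Majorant Theorem and on eigenvalue majorisation for
products. Dinh's short derivation \cite{dinh} quotes the concavity of the geometric mean,
Ando--Hiai log-majorisation and the Bourin--Uchiyama inequality \cite{bu}; the last of
these already contains the case $A_k=B_k$ of Theorem \ref{th:main}. The closest argument
we know is that of Freewan and Hayajneh \cite{fh}, who prove a generalisation to geometric
means. They also start from a form of (\ref{eq:sim}), but apply it to $Kd\times Kd$ block
matrices, and then need H\"older's inequality for unitarily invariant norms and a
block-matrix inequality from \cite{bourin}. In the proof above, the sign average of
Lemma \ref{lem:signs} takes the place of all these results.

Although our proof bypasses $T$, the same tools recover (\ref{eq:refined}). Its first half
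is Theorem \ref{th:main} with both members of the $k$-th pair equal to
$A_k^{1/2}B_k^{1/2}$. For the second half, $T$ is Hermitian, and with $W=R^{-2}T$ the
usual Cauchy--Schwarz computation gives
\[
0\le\sum_k (B_k^{1/2}-A_k^{1/2}W)^*(B_k^{1/2}-A_k^{1/2}W)\le B-TR^{-2}T.
\]
So $X=R^{-1}TR$ satisfies $X^*X\le RBR$. In an orthonormal basis in which $X$ is
triangular, $\diag(X)$ carries the real eigenvalues of $T$, and
$0\le\diag(X)^2\le\diag(X^*X)\le\diag(RBR)$. By (\ref{eq:order}) and (\ref{eq:diag}),
$|||T^2|||\le|||RBR|||$, and we let $\delta\to0$.

\section*{Acknowledgments}
Averaging over signs is a classical device, and a related average over unitary conjugates
appears in the proof of Lemma 1 of \cite{audenaert}. The results of \cite{hhk} and
\cite{lin} are quoted as they are reported in \cite{fh}.

\end{document}
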